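# Fast rates for classifying noisy observations: a dichotomy over all error laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study discriminant analysis with errors in variables when the observation to be classified is itself noisy. The margin and smoothness assumptions bear on the densities of the unobserved inputs. Loustau and Marteau left open how the margin and the noise interact in this problem. We show that one algebraic property decides the question. Call an error law *local* if the reciprocal of its characteristic function is a polynomial. For every law that is not local, the margin assumption does not improve the minimax exponent, which is at most $1/2$ even with noise-free learning samples. For every local law, fast rates are attained once the densities are smooth enough. For ordinary smooth errors we also obtain matching upper and lower bounds, for all margin and smoothness parameters in the non-local case and in dimension one. The rates are discontinuous in the error law: with chi-square errors, fast rates exist if and only if the number of degrees of freedom is even. They also show that a noisy observation can be either easier or harder to classify than a noise-free one.

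## 1 Introduction

Discriminant analysis starts from two independent samples $X_1^{(1)},\dots,X_n^{(1)}$ and $X_1^{(2)},\dots,X_n^{(2)}$ in $\mathbb R^d$, with unknown Lebesgue densities $f$ and $g$. The task is to decide which of the two densities produced a new point $X$. With errors in variables, the statistician only sees
$$Z_j^{(i)}=X_j^{(i)}+\varepsilon_j^{(i)},\qquad j=1,\dots,n,\quad i=1,2,\tag{1.1}$$
where the errors are independent of each other and of the inputs, with known law $\zeta$.

The new point is usually measured by an instrument too. We therefore suppose that it is observed as $X+\varepsilon$, where $\varepsilon$ is an independent error with known law $\eta$. A classifier is a subset $G$ of $K=[0,1]^d$, on which one decides in favour of $f$. Its risk is
$$R_K(G)=\frac12\Big[\int_{K\setminus G}f*\eta+\int_G g*\eta\Big].$$
Throughout, we write
$$\nu=f-g,\qquad u=\nu*\eta .$$
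The risk is minimized by $G_K^\star=\{x\in K:u(x)\ge0\}$. The case $\eta=\delta_0$ is the *inverse problem*, and the case $\eta=\zeta$ is the *direct problem*.

Without noise, Mammen and Tsybakov [11] discovered that the excess risk can decrease faster than $n^{-1/2}$. Such fast rates rest on a margin assumption, which says that $|f-g|$ is rarely small. Audibert and Tsybakov [1] obtained them for plug-in rules under Hölder smoothness; see [8] for recent work on general classes of classifiers. With no margin assumption, Yang [13] showed that classification over the usual smoothness classes is as hard as function estimation.

Loustau and Marteau [9] brought fast rates to the model (1.1). They treated the inverse problem, using deconvolution kernels as in Fan [6], and asked whether the direct and inverse problems are equivalent or at least comparable. In [10, Section 5] they returned to the prediction of a noisy observation, and singled out the relation between the margin and noise assumptions as a challenging open problem.

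One could assume a margin for $u$ itself and apply the noise-free theory. But $u$ depends on the instrument, whereas $f$ and $g$ describe the populations, and the two problems can only be compared under common assumptions on $(f,g)$. The question is therefore what a margin for $\nu$ is worth after convolution with $\eta$.

We answer it for every probability law $\eta$. Call $\eta$ *local* if $P(\partial)\eta=\delta_0$ for a polynomial $P$, so that deconvolution is a differential operator. Our results are the following.

- If $\eta$ is not local, the margin assumption does not improve the minimax exponent, whatever the law $\zeta$ (Theorem 1). Under the noise assumption of [9], it does not even change the order of the minimax risk.
- If $\eta$ is local, the margin passes from $\nu$ to $u$ with an explicit loss (Theorem 3). Hence the direct problem has fast rates if and only if $\eta$ is local (Corollary 1).
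- For ordinary smooth errors we determine the minimax rates, without logarithmic factors, outside some cases listed in Section 4 (Theorems 2 and 4). Neither the direct nor the inverse problem is always the easier one (Corollary 2).

The closest work on different errors in past and future observations is that of Carroll, Delaigle and Hall [3]; see also [4]. They estimate a regression function, at rates ranging from $n^{-1/2}$ to deconvolution rates, and no margin is involved. Our estimator of $u$ uses their idea of a kernel built on a ratio of characteristic functions. Zhang, Peng and Yang [14] obtain minimax rates under a margin assumption when the new input is perturbed adversarially rather than at random.

Two ideas are borrowed from analysis. The duality argument on Taylor coefficients in Lemma 5.1 is akin to the one used by Dipierro, Savin and Valdinoci [5] for the fractional Laplacian. Theorem 3 combines a Calderón–Zygmund stopping time with the classical sublevel set lemma of van der Corput type, for which we refer to [2].

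Section 2 sets out the assumptions and the lower bounds. Section 3 gives the upper bounds and their consequences. Section 4 discusses the results and the remaining cases. The proofs are in Section 5, and auxiliary lemmas are in the Appendix.

## 2 Lower bounds

### 2.1 Model setting

Twice the excess risk of $G$ equals
$$d_{f,g}(G)=\int_{G\triangle G_K^\star}|u(x)|\,dx .$$
For $s>0$ and $p=\lceil s\rceil-1$, we use the Hölder norm on $\mathbb R^d$
$$\|v\|_{C^s}=\max_{|i|\le p}\|\partial^iv\|_\infty+\max_{|i|=p}\sup_{x\ne y}\frac{|\partial^iv(x)-\partial^iv(y)|}{|x-y|^{s-p}} .$$
We write $|A|$ for the Lebesgue measure of $A$, and
$$\omega_v(t)=|\{x\in K:|v(x)|\le t\}|.$$
Let $\alpha,\gamma,B,L,M$ be positive numbers.

**Plug-in assumption.** The densities $f$ and $g$ are bounded by $B$, and $\|f-g\|_{C^\gamma}\le L$.

**Margin assumption.** For all $t>0$, $\ \omega_\nu(t)\le Mt^\alpha$.

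Let $\mathcal P^0$ be the set of pairs $(f,g)$ satisfying the first assumption, and $\mathcal P(\alpha,M)$ the set of those satisfying both. The minimax risks are
$$\mathcal R_n^0=\inf_{\hat G}\sup_{\mathcal P^0}\mathbb E\,d_{f,g}(\hat G),\qquad \mathcal R_n(\alpha,M)=\inf_{\hat G}\sup_{\mathcal P(\alpha,M)}\mathbb E\,d_{f,g}(\hat G),$$
where $\hat G$ ranges over all, possibly randomized, classifiers built on (1.1). Clearly $\mathcal R_n(\alpha,M)$ is nondecreasing in $M$ and at most $\mathcal R_n^0$.

Write $\mathcal F[\eta](\xi)=\int e^{-\mathrm i\xi\cdot x}d\eta(x)$.

**Definition.** A probability law $\eta$ on $\mathbb R^d$ is *local* if $P(\partial)\eta=\delta_0$ for a real polynomial $P$, that is, if $1/\mathcal F[\eta]$ is a polynomial. It has an *inverse of finite order* if $P(\partial)(\kappa*\eta)=\delta_0$ for a real polynomial $P$ and a finite signed measure $\kappa$.

The law $\delta_0$ and the exponential and Laplace laws are local, and so are their convolutions and tensor products. A gamma law is local if and only if its shape is an integer.

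A law with an entire characteristic function, other than a point mass, has no local translate, because a nonconstant polynomial has complex zeros. This covers Gaussian and compactly supported errors. A law with an infinite moment has no local translate either, since its characteristic function is not smooth.

Every law satisfying the noise assumption of [9] has an inverse of finite order (Lemma A.1).

### 2.2 Lower bound for arbitrary non-local errors

**Theorem 1.** *Let $\eta$ be any probability law that is not local, and fix $\alpha,\gamma,B,L$.*

*(i) For each $\epsilon>0$ there are $M,c>0$ such that, for every law $\zeta$ and every $n$,*
$$\mathcal R_n(\alpha,M)\ge c\,(\mathcal R_n^0)^{1+\epsilon}.$$

*(ii) If $\eta$ has an inverse of finite order, this holds with $\epsilon=0$.*

*(iii) Suppose that no translate of $\eta$ is local and that $\alpha\le1\le\gamma$. Then (i) and (ii) remain true when the Margin assumption is imposed on any given compact set $K'\supset K$.*

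*Moreover, $\mathcal R_n^0\ge cn^{-1/2}$ for all laws $\eta$ and $\zeta$, with $c>0$ independent of $n$ and $\zeta$.*

Part (i) makes no regularity assumption on either law. It is proved by a reduction, which turns any classifier that works under the Margin assumption into one that works without it.

Part (iii) shows that the phenomenon is not caused by restricting the Margin assumption to $K$. Translates of local laws have to be set aside there, since they merely shift the region in which the margin is needed.

The proofs of (i) and (ii) only use pairs with $f-g\ge c>0$ on $K$, for which the noise-free Bayes set is $K$ itself. They remain valid if the Hölder condition is deleted from both classes. So the same conclusions hold for the boundary fragment classes of [10], with $\mathcal R_n^0$ replaced by the minimax risk over all densities bounded by $B$.

### 2.3 Lower bounds for ordinary smooth errors

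We call a law $\eta$ *regular of order* $\beta\ge0$ if $\mathcal F[\eta]$ is smooth and, for all $\xi$ and all multi-indices $i$,
$$|\mathcal F[\eta](\xi)|\ge c(1+|\xi|)^{-\beta},\qquad|\partial^i\mathcal F[\eta](\xi)|\le C_i(1+|\xi|)^{-\beta-|i|}.$$
Examples are $\delta_0$, the gamma law of shape $\beta$, and the law on $\mathbb R^d$ with characteristic function $(1+|\xi|^2)^{-\beta/2}$. A local law is regular exactly when $P$ is elliptic, which is always the case for $d=1$.

**Noise assumption.** There are $\beta,\beta_0\ge0$ with $\beta\ne\beta_0+d/2$ such that one of the following holds.

- (N1) $\eta$ and $\zeta$ are regular, of orders $\beta$ and $\beta_0$.
- (N2) $\eta$ and $\zeta$ are products of $d$ regular laws on $\mathbb R$, of orders $\beta/d$ and $\beta_0/d$ respectively.

Case (N2) corresponds to errors with independent coordinates, as in [9]. Set
$$h=n^{-1/(2\gamma+2\beta_0+d)},\qquad t_n=\max\big(h^{\gamma+\beta},n^{-1/2}\big).$$
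Thus $t_n=h^{\gamma+\beta}$ if $\beta<\beta_0+d/2$, and $t_n=n^{-1/2}$ otherwise. Let $m$ be the largest integer not exceeding $1/\alpha$, and define
$$\alpha_\eta=\begin{cases}0&\text{if $\eta$ is not local},\\[1mm] \dfrac{\alpha\gamma}{\gamma+\beta}&\text{if $\eta\neq\delta_0$ is local and }\alpha\gamma\le1,\\[3mm] \dfrac1{m+\beta}&\text{if $\eta\ne\delta_0$ is local and }\alpha\gamma>1,\\[3mm] \alpha&\text{if }\eta=\delta_0.\end{cases}$$

**Theorem 2.** *Let the Noise assumption hold. If $\eta=\delta_0$, suppose also that $1/\alpha$ is an integer not exceeding $\gamma$. Then, for $M$ large enough,*
$$\liminf_{n\to\infty}\ t_n^{-(1+\alpha_\eta)}\,\mathcal R_n(\alpha,M)>0 .$$

## 3 Upper bounds

### 3.1 Transfer of the margin

If $\eta$ is local, then $\nu=P(\partial)u$. So $u$ cannot be flat at a point unless $\nu$ is small there. The next theorem quantifies this remark.

**Theorem 3.** *Let $\eta\ne\delta_0$ be local, with $P$ of degree $\beta$. Put $\gamma'=\gamma$ if $\eta$ is regular and $\gamma'=\gamma-\beta$ otherwise, and suppose that $\gamma'>0$. Let $k=\min(\gamma',m+1)$. Then*
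$$\omega_u(t)\le Ct^a\qquad\text{for all }t>0,\tag{3.1}$$
*uniformly over $\mathcal P(\alpha,M)$, for the following exponents:*

*(a) $a=\alpha\gamma'/(\gamma'+\beta)$, if $\alpha\gamma'\le1$;*

*(b) $a=1/(m+\beta)$, if $\alpha\gamma'>1$ and either $d=1$ or $\alpha k(m+\beta)>k+\beta$, the last inequality being automatic when $1/\alpha$ is an integer;*

*(c) every positive $a<\alpha k/(k+\beta)$, in the remaining case.*

*If $\eta$ is a product of local laws on $\mathbb R$, then for every $\gamma>0$ the bound (3.1) holds with some $a>0$.*

### 3.2 Estimation of $G_K^\star$

Let $\phi$ be a smooth even function on $\mathbb R$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Set $\phi_0=\phi$ and $\phi_j(s)=\phi(2^{-j}s)-\phi(2^{1-j}s)$ for $j\ge1$. For $\mathbf j\in\{0,1,\dots\}^d$, let $\phi_{\mathbf j}(\xi)=\prod_i\phi_{j_i}(\xi_i)$. Define a kernel $\mathcal K_n$ by
$$\mathcal F[\mathcal K_n]=\frac{\mathcal F[\eta]}{\mathcal F[\zeta]}\sum_{\mathbf j\in\Lambda}\phi_{\mathbf j},\qquad \Lambda=\begin{cases}\{\mathbf j:2^{|\mathbf j|_\infty}\le1/h\}&\text{under (N1)},\\ \{\mathbf j:2^{2\gamma|\mathbf j|_\infty+(1+2\beta_0/d)|\mathbf j|_1}\le n\}&\text{under (N2)}.\end{cases}$$
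Our classifier is $\hat G_n=\{x\in K:\hat u_n(x)\ge0\}$, where
$$\hat u_n(x)=\frac1n\sum_{j=1}^n\Big[\mathcal K_n\big(x-Z_j^{(1)}\big)-\mathcal K_n\big(x-Z_j^{(2)}\big)\Big].$$
It does not depend on $\alpha$ or $M$. In the direct problem it involves no deconvolution.

**Theorem 4.** *Let the Noise assumption hold, and let $a\ge0$ and $M'>0$. Uniformly over the pairs in $\mathcal P^0$ such that $\omega_u(t)\le M't^a$ for all $t>0$,*
$$\mathbb E\,d_{f,g}(\hat G_n)\le Ct_n^{1+a}.\tag{3.2}$$
*Consequently, for $M$ large enough and as $n\to\infty$,*
$$\mathcal R_n(\alpha,M)\asymp t_n^{1+\alpha_\eta},$$
*and $\hat G_n$ attains this rate, in each of the following cases:*

*(i) $\eta$ is not local;*

*(ii) $\eta\ne\delta_0$ is local, (N1) holds, and either $d=1$, or $\alpha\gamma\le1$, or $1/\alpha$ is an integer;*

*(iii) $\eta\neq\delta_0$ is local, (N2) holds, $1/\alpha$ is an integer and $\gamma>\beta+1/\alpha$;*

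*(iv) $\eta=\delta_0$ and $1/\alpha$ is an integer not exceeding $\gamma$.*

By Theorem 3, (3.2) applies with some $a>0$ to every local law under the Noise assumption. So, for all $\alpha$ and $\gamma$, the margin improves on the rate $t_n$ if and only if $\eta$ is local.

Case (iv) is a routine combination of [1] and [6], included for comparison. Its rate is faster than that of [9] because we work with the Lebesgue measure, whereas the lower bound of [9] uses a specially constructed reference measure.

### 3.3 The direct problem

Rates of convergence are normally stated with exponents that do not depend on the constants defining the class. Accordingly, let $\tau(\alpha,\gamma)$ be the supremum of the $\tau$ such that $\mathcal R_n(\alpha,M)=O(n^{-\tau})$ for all $B,L,M$. Define $\tau^0(\gamma)$ in the same way from $\mathcal R_n^0$.

**Corollary 1.** *Let $\eta=\zeta$ be any probability law on $\mathbb R^d$.*

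- *If $\eta$ is not local, then $\tau(\alpha,\gamma)=\tau^0(\gamma)\le1/2$ for all $\alpha$ and $\gamma$.*
- *If $\eta$ is local, then for every $\alpha$ we have $\tau(\alpha,\gamma)>1/2$ for all large $\gamma$.*

The order of the quantifiers matters for supersmooth errors.

**Proposition 1.** *Let $\eta=\zeta$ be the standard Gaussian law. For fixed $\alpha,\gamma,B,L,M$, there is $\epsilon>0$ such that $\mathcal R_n(\alpha,M)=O(n^{-1/2-\epsilon})$.*

By Theorem 1, this gain tends to zero as $M$ grows. Proposition 1 shows in turn that one cannot take $\epsilon=0$ in Theorem 1(i).

We now compare the two problems for $\alpha=1$, the margin of two densities that cross transversally.

**Corollary 2.** *Let $\zeta$ be regular of order $\beta>0$, let $\alpha=1\le\gamma$, and let $M$ be large enough. The minimax rates of the direct and inverse problems are those of Table 1. Put $\gamma_0=\beta+2$ if $\zeta$ is local and $\gamma_0=\beta$ otherwise. The direct problem has a strictly faster rate than the inverse problem if $\gamma<\gamma_0$, and a strictly slower rate if $\gamma>\gamma_0$.*

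## 4 Conclusion

When the new observation is noisy, the decay of the characteristic function does not determine the minimax rate. Two laws with the same decay can give different rates, depending on whether deconvolution is a differential operator.

**Table 1.** Minimax rates for $\alpha=1\le\gamma$ and errors that are regular of order $\beta$.

| Problem | $\alpha_\eta$ | Minimax rate |
|---|---|---|
| Inverse | $1$ | $n^{-\frac{2\gamma}{2\gamma+2\beta+d}}$ |
| Direct, local errors | $\frac1{1+\beta}$ | $n^{-\frac{\beta+2}{\beta+1}\cdot\frac{\gamma+\beta}{2\gamma+2\beta+d}}$ |
| Direct, non-local errors | $0$ | $n^{-\frac{\gamma+\beta}{2\gamma+2\beta+d}}$ |

For instance, take $d=1$, $\gamma=2$ and gamma errors of shape $\beta$. The exponent of the direct problem is $9/14$ at $\beta=1$, but it tends to $3/7$ as $\beta\to1$ with $\beta\ne1$.

The fast rates of the noise-free theory are fragile as well. Take $\zeta=\delta_0$ and $\eta=(1-p)\delta_0+p\,\mathcal N(0,I_d)$ with $0<p<1$, so that only a fraction of the new inputs is perturbed. This law is regular of order $0$ and is not local. For every $\alpha$ and large $M$, the minimax rate is $n^{-\gamma/(2\gamma+d)}$, as if there were no margin.

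Some exact rates remain undetermined. We have excluded the critical value $\beta=\beta_0+d/2$, which occurs in neither the direct nor the inverse problem. For local laws in dimension $d\ge2$, our two bounds may differ in case (c) of Theorem 3, and also under (N2) when $\gamma$ is small. In these two cases we prove that the margin improves the rate, but not by exactly how much. Global shape constraints, such as a bound on the number of sign changes of $f-g$ on the whole line, are not covered by Theorem 1 and deserve a separate study.

## 5 Proofs

The letters $c$ and $C$ denote positive constants that may change from one occurrence to the next. They never depend on $n$ or on the pair $(f,g)$.

We fix a probability density $g_*$ proportional to $(1+|x|/A_0)^{-d-1}$, with $A_0$ so large that $g_*\le B/2$. For every law $\zeta$,
$$g_**\zeta(x)\ge c(1+|x|)^{-d-1}.\tag{5.1}$$

### 5.1 Proof of Theorem 1

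#### 5.1.1 Construction of a flat pair

Let $\mathcal W$ be the space of smooth real functions that are bounded and integrable together with all their derivatives. For $z\in\mathbb R^d$ and an integer $N\ge1$, set
$$V_N(z)=\Big\{v\in\mathcal W:\int v=0,\ \ \partial^i(v*\eta)(z)=0\text{ for }|i|<N\Big\}.$$
When $\eta$ has an inverse of finite order, we also allow $N=\infty$. The space $V_\infty(z)$ consists of the $v\in\mathcal W$ such that $\int v=0$ and $v*\eta$ vanishes in a neighbourhood of $z$.

**Lemma 5.1.** *Let $\mu$ be a compactly supported probability measure such that $v*\mu(z)=0$ for all $v\in V_N(z)$. Then $\mu=Q(\partial)\eta$ for some polynomial $Q$.*

*Proof.* By translation we may take $z=0$.

Suppose that $N<\infty$. The linear form $v\mapsto v*\mu(0)$ vanishes on the common kernel of the finitely many forms defining $V_N(0)$. It is therefore a linear combination of them. This means that $\mu=c_0+Q(\partial)\eta$ as distributions, for a real constant $c_0$. The Fourier transforms of $\mu$ and $Q(\partial)\eta$ are continuous functions, while that of $c_0$ is a multiple of $\delta_0$. Hence $c_0=0$.

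Suppose that $N=\infty$, and let $S=P(\partial)\kappa$, so that $S*\eta=\delta_0$. Take $\varphi\in C_c^\infty(\mathbb R^d\setminus\{0\})$ with $\int\varphi=0$. The function $v=S*\varphi$ lies in $\mathcal W$ and satisfies $v*\eta=\varphi$, so it belongs to $V_\infty(0)$. Thus $(S*\mu)*\varphi(0)=0$ for all such $\varphi$. It follows that $S*\mu$ equals a constant $c_0$ away from the origin, and so $S*\mu=c_0+Q(\partial)\delta_0$. Its Fourier transform $\mathcal F[\mu]/\mathcal F[\eta]$ is continuous, which again forces $c_0=0$. Therefore $\mu=Q(\partial)\eta$. ∎

Write $\mathbf 1=(1,\dots,1)$.

**Lemma 5.2.** *(a) If $\eta$ is not local, there are $z\in\{0,\mathbf 1\}$ and $v\in V_N(z)$ with $v>0$ on $K$.*

*(b) If no translate of $\eta$ is local, then for every compact set $K'$ there is $v\in V_N(0)$ with $|v|+|\nabla v|>0$ on $K'$.*

*Proof.* (a) Suppose the contrary. For each $z\in\{0,\mathbf 1\}$, the restriction of $V_N(z)$ to $K$ is then a subspace of $C(K)$ that misses the open cone of positive functions. By the Hahn–Banach theorem, it is annihilated by a probability measure on $K$. Let $\mu_z$ be the image of this measure under $x\mapsto z-x$.

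Lemma 5.1 gives $\mu_z=Q_z(\partial)\eta$, and comparing total masses gives $Q_z(0)=1$. Hence
$$Q_{\mathbf 1}(\partial)\mu_0=Q_0(\partial)\mu_{\mathbf 1}.$$
The left side is supported in $[-1,0]^d$ and the right side in $[0,1]^d$. Both are therefore supported at the origin, so $Q_{\mathbf 1}(\mathrm i\xi)\mathcal F[\mu_0](\xi)$ is a polynomial.

On each line through the origin, $\mathcal F[\mu_0]$ is thus both entire and rational, hence a polynomial. Being bounded, it is constant. So $\mu_0=\delta_0$, which gives $Q_0(\partial)\eta=\delta_0$, a contradiction.

(b) No point mass has the form $Q(\partial)\eta$. By Lemma 5.1, for each $x$ some $v\in V_N(0)$ has $v(x)\ne0$. By compactness, there are $v_1,\dots,v_q\in V_N(0)$ with no common zero on an open set $O\supset K'$. The map $(x,a)\mapsto\sum a_iv_i(x)$ is a submersion on $O\times\mathbb R^q$. By the parametric form of Sard's theorem [7, Chapter 2], zero is a regular value of $\sum a_iv_i$ on $O$ for almost every $a$. ∎

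Take $z$ and $v$ from part (a) for claims (i) and (ii), and from part (b), with $z=0$, for claim (iii). After multiplying $v$ by a small constant, we have $\|v\|_{C^\gamma}\le L$, $\|v\|_\infty\le B/2$ and $\int v_+\le1$. Then
$$f_0=v_++\Big(1-\int v_+\Big)g_*,\qquad g_0=v_-+\Big(1-\int v_+\Big)g_*$$
form a pair in $\mathcal P^0$ with $f_0-g_0=v$.

#### 5.1.2 Verification of the assumptions

For $(f,g)\in\mathcal P^0$, $y\in\mathbb R^d$ and $0<\theta<1$, put
$$\tilde f=(1-\theta)f_0+\theta f(\cdot-y),\qquad\tilde g=(1-\theta)g_0+\theta g(\cdot-y).\tag{5.2}$$
This pair lies in $\mathcal P^0$, which is convex and translation invariant. Its difference is $\tilde\nu=(1-\theta)v+\theta\nu(\cdot-y)$.

In case (a), for $\theta$ small enough, $\tilde\nu\ge c$ on $K$. The Margin assumption then holds with $M=c^{-\alpha}$.

In case (b), cover $K'$ by finitely many cubes, on each of which $|v|$ or some $|\partial_iv|$ is bounded away from zero. Since $\gamma\ge1$, the functions $\nu$ are uniformly bounded and uniformly Lipschitz. So for $\theta$ small enough, on each cube either $|\tilde\nu|\ge c$, or $\tilde\nu$ is monotone in one coordinate with slope at least $c$ in absolute value. Hence
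$$|\{x\in K':|\tilde\nu(x)|\le t\}|\le C\min(t,1)\le Ct^\alpha .$$

In both cases we fix $\theta$ and $M$ so that all the pairs (5.2) satisfy the required Margin assumption.

#### 5.1.3 The reduction

Let $\hat G$ be any classifier. Partition $K$ into $q^d$ cubes of side $1/q$, and let $I_0$ be the one with vertex $z$. For each cube $I$, let $y$ be the vector such that $I+y=I_0$.

From samples generated by $(f,g)$ we can simulate samples generated by (5.2). Independently for each observation, we translate it by $y$ with probability $\theta$. Otherwise we replace it by a draw from $f_0*\zeta$ or $g_0*\zeta$, according to its sample. Let $\hat G_I$ be the output of $\hat G$ on these data. Define $\hat G^0$ by declaring that $x\in I$ belongs to $\hat G^0$ when $x+y\in\hat G_I$.

We have $d_{f,g}(G)=\int_K l(u,1_G)$, where $l(s,b)=s_+(1-b)+s_-b$. This loss is positively homogeneous and $1$-Lipschitz in $s$. The function $\tilde u=\tilde\nu*\eta$ satisfies
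$$\tilde u(x+y)=\theta u(x)+(1-\theta)\,v*\eta(x+y).$$
Therefore
$$\theta\int_Il(u,1_{\hat G^0})\le d_{\tilde f,\tilde g}(\hat G_I)+\int_{I_0}|v*\eta| .$$
Taking expectations, summing over $I$ and optimizing in $\hat G$, we obtain
$$\theta\,\mathcal R_n^0\le q^d\,\mathcal R_n(\alpha,M)+\sup_{I_0}|v*\eta| .\tag{5.3}$$

If $N=\infty$, the last term vanishes for a fixed large $q$. This proves (ii).

If $N<\infty$, that term is at most $Cq^{-N}$ by Taylor's formula. Since $\mathcal R_n(\alpha,M)\le2$, optimizing over the integer $q$ gives $\mathcal R_n^0\le C\,\mathcal R_n(\alpha,M)^{N/(N+d)}$. Taking $N\ge d/\epsilon$ proves (i). The same argument in case (b) proves (iii).

For the last claim, take a nonzero $w\in C_c^\infty$ with $\int w=0$. Its Fourier transform is analytic and $\mathcal F[\eta]$ does not vanish near $0$, so $w*\eta\not\equiv0$. After a translation and possibly a change of sign, $w*\eta\ge c$ on a ball $E_1\subset K$. Apply Lemma A.4 with $J=1$, $\nu_0=0$ and $w_1=c'n^{-1/2}w$, for a small constant $c'$. ∎

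### 5.2 Proof of Theorem 2

Throughout, $n$ is large and $\theta>0$ is a small constant.

#### 5.2.1 The perturbations

Fix $0<\rho<1/(2\sqrt d)$, and take $\psi$ from Lemma A.2. It is supported in the ball of radius $\rho$ and equals $1$ on a ball of radius $\rho'$, both centred at the origin. Let $x_1,\dots,x_J\in K$ be at distance at least $h$ from $\partial K$ and at least $h/\sqrt d$ from each other. Define $w_j$ by
$$w_j*\eta=\theta h^{\gamma+\beta}\psi\big((\cdot-x_j)/h\big).$$
Then $\int w_j=0$, and the functions $w_j*\eta$ have disjoint supports.

The separation of the points gives
$$\sum_j(1+|x-x_j|/h)^{-2d-2}\le C(1+|x|)^{-d-1}.$$
By Lemma A.2 and (5.1), for all signs $\sigma_j$ and all $|i|\le\lceil\gamma\rceil$,
$$\Big|\partial^i\sum_j\sigma_jw_j(x)\Big|\le\frac{C\theta h^{\gamma-|i|}}{(1+|x|)^{d+1}},\qquad\int\frac{(w_j*\zeta)^2}{g_**\zeta}\le C\theta^2h^{2\gamma+2\beta_0+d}=\frac{C\theta^2}n .\tag{5.4}$$
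So for small $\theta$, the sum $\sum\sigma_jw_j$ has $C^\gamma$ norm at most $L/2$ and is bounded in absolute value by $g_*/4$. The integral in (5.4) is then at most $1/n$.

Suppose that $\eta$ is not local. Take $J\asymp h^{-d}$, $\nu_0=0$, and let $E_j$ be the ball of centre $x_j$ and radius $\rho'h$. Lemma A.4 gives $\mathcal R_n^0\ge ch^{\gamma+\beta}$. With the last claim of Theorem 1, we get $\mathcal R_n^0\ge ct_n$. Lemma A.1 and Theorem 1(ii) finish this case.

#### 5.2.2 Construction for a local law

Let $P(\partial)\eta=\delta_0$, and put
$$p(s)=P(s,\dots,s),\qquad r(x)=x_1+\dots+x_d-d/2,\qquad\lambda=t_n^{1/(\gamma+\beta)}.$$
By the Noise assumption, $P$ has degree $\beta$ and $|p(\mathrm is)|\asymp(1+|s|)^\beta$. So $p$ also has degree $\beta$. Call its leading coefficient $p_\beta$.

We shall choose a function $F$ bounded in $C^\gamma([-2d,2d])$, and a solution $U$ of $p(\partial)U=F$ with bounded Cauchy data at $0$, both bounds being uniform in $n$. By the differential equation, $U$ is then bounded in $C^{\gamma+\beta}([-2d,2d])$.

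Fix $\chi\in C_c^\infty((-1,2)^d)$ equal to $1$ near $K$, and set
$$\mathcal EU=\chi\,U(r)-\big(\chi\,U(r)\big)(\cdot-3\cdot\mathbf 1),\qquad\nu_0=a_0P(\partial)\mathcal EU .$$
Then $\int\nu_0=0$. For a small constant $0<a_0\le1$, we have $\|\nu_0\|_{C^\gamma}\le L/2$ and $|\nu_0|\le g_*/4$. On $K$,
$$\nu_0=a_0F(r),\qquad\nu_0*\eta=a_0U(r).$$

We shall also choose $J_0$ levels $r_i\ge0$, spaced by $\lambda$ and tending uniformly to $0$, with the following property. For each fixed $\theta$ and large $n$, there is a width $b\le\lambda/2$ such that
$$|U(s)|\le\theta t_n/2\quad\text{whenever }|s-r_i|\le b,\qquad\text{and}\qquad J_0b\ge c_\theta\,t_n^{\alpha_\eta}.\tag{5.5}$$

*Case 1: $\alpha\gamma>1$ or $\eta=\delta_0$.* Here $m\le\gamma$ and $\alpha_\eta=1/(m+\beta)$. Take $F(s)=s^m$ and zero Cauchy data, so that $|U(s)|\le C|s|^{m+\beta}$. Then (5.5) holds with the single level $0$ and $b=c_\theta t_n^{1/(m+\beta)}$. By Lemma A.5, or trivially if $m=0$, we have $\omega_{\nu_0}(t)\le Ct^\alpha$.

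*Case 2: $\alpha\gamma\le1$ and $\eta\ne\delta_0$.* Here $\beta\ge1$. We first construct a periodic function whose $\beta$-fold primitive vanishes at a point where the function does not. Let
$$W_0(y)=\operatorname{sign}(\sin2\pi y)\,|\sin2\pi y|^{1/\alpha},$$
and let $H_0$ be its $\beta$-fold periodic primitive of mean zero. Take a smooth $1$-periodic function $\varphi$ of mean one that vanishes near $\frac12\mathbb Z$, and put
$$W=W_0+s_0\varphi^{(\beta)},\qquad H=H_0+s_0(\varphi-1).$$
Choose $s_0\notin\{H_0(0),H_0(1/2)\}$ so small that $|W|\ge|W_0|/2$. Then $H^{(\beta)}=W$, and $H$ has mean zero and no zero in $\frac12\mathbb Z$. Hence $H(y_0)=0$ at some $y_0\in(0,1)$ where $W(y_0)\ne0$.

Let $J_0=\lceil\lambda^{\alpha\gamma-1}\rceil$ and $I=[0,J_0\lambda]$, so that $|I|\asymp\lambda^{\alpha\gamma}$. Define
$$F(s)=\begin{cases}\lambda^\gamma W(s/\lambda),&s\in I,\\ \operatorname{dist}(s,I)^{1/\alpha},&s\notin I.\end{cases}$$
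All the pieces vanish to order $1/\alpha\ge\gamma$ at their zeros, which include the endpoints of $I$. So $F$ is bounded in $C^\gamma([-2d,2d])$. Moreover,
$$|\{|F|\le t\}|\le C|I|(t/\lambda^\gamma)^\alpha+2t^\alpha\le Ct^\alpha,$$
and therefore $\omega_{\nu_0}(t)\le Ct^\alpha$.

Let $c_l$ be the Fourier coefficients of $W$. Take for $U$ the solution that is given on $I$ by
$$U(\lambda y)=\lambda^\gamma\sum_{l\ne0}\frac{c_l\,e^{2\pi\mathrm ily}}{p(2\pi\mathrm il/\lambda)} .$$
We have $|p(\mathrm is)|\ge c|s|^\beta$ and $\sum|c_l|/|l|<\infty$. So the Cauchy data of $U$ at $0$ are bounded. By dominated convergence,
$$\sup_{0\le y\le J_0}\big|t_n^{-1}U(\lambda y)-H(y)/p_\beta\big|\longrightarrow0 .$$
Thus (5.5) holds with $r_i=(i+y_0)\lambda$ for $0\le i<J_0$ and $b=c_\theta\lambda$, since $J_0\lambda\asymp\lambda^{\alpha\gamma}=t_n^{\alpha_\eta}$.

#### 5.2.3 End of the proof

Suppose first that $\beta<\beta_0+d/2$, so that $\lambda=h$. On each hyperplane $\{r=r_i\}$, place at least $ch^{1-d}$ points $x_j$, subject to the conditions of Section 5.2.1. Let $\nu_\sigma=\nu_0+\sum\sigma_jw_j$. We check the Margin assumption for $\nu_\sigma$.

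In Case 1, (5.4) and $m\le\gamma$ give $\partial_1^m\nu_\sigma\ge a_0/2$ on $K$ for small $\theta$. If $m=0$ this is enough. If $m\ge1$, Lemma A.5 gives $\omega_{\nu_\sigma}(t)\le\min(1,Ct^{1/m})\le Ct^\alpha$.

In Case 2, choose $\rho$ so that $W$ has no zero on $[y_0-\sqrt d\rho,\,y_0+\sqrt d\rho]$. Since $\eta$ is local, $w_j$ is supported in the ball of centre $x_j$ and radius $\rho h$. On this ball $|\nu_0|\ge ch^\gamma$ and $|w_j|\le C\theta h^\gamma$. So $|\nu_\sigma|\ge|\nu_0|/2$ on $K$ for small $\theta$, and the margin follows.

Now let
$$E_j=\{x:|x-x_j|\le\rho'h,\ |r(x)-r(x_j)|\le b\}.$$
By (5.5), $\sigma_j\,\nu_\sigma*\eta\ge\theta t_n/2$ on $E_j$. Also $|E_j|\ge cbh^{d-1}$, so $\sum|E_j|\ge cJ_0b$. Lemma A.4 yields the bound $ct_n^{1+\alpha_\eta}$.

Suppose finally that $\beta>\beta_0+d/2$. Then $\beta\ge1$ and $t_n=n^{-1/2}$. Fix a real solution $U_1$ of $p(\partial)U_1=0$ with $U_1(0)=2$, and use the single perturbation
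$$w_1=\theta t_nP(\partial)\mathcal EU_1.$$
It vanishes on $K$, so $\nu_0\pm w_1$ has the same margin as $\nu_0$. For large $n$, we have $w_1*\eta\ge\theta t_n$ on the set
$$E_1=\{x\in K:\min_i|r(x)-r_i|\le b\},$$
whose measure is at least $cJ_0b$. For small $\theta$, the result follows from (5.5) and Lemma A.4 with $J=1$. ∎

### 5.3 Proof of Theorem 3

#### 5.3.1 A comparison of sublevel sets

Fix any $0<k\le\gamma'$. Put $s=k+\beta$ and $D=\lceil k\rceil-1+\beta$, so that $1\le D<s\le D+1$. Using only $\|\nu\|_{C^\gamma}\le L$, we show that there are constants $A$ and $C$ such that
$$\omega_u(t)\le C\sum_{\ell:\ \ell^s\ge t}\omega_\nu(A\ell^k)\,(t/\ell^s)^{1/D},\qquad0<t\le1,\tag{5.6}$$
where $\ell$ runs over $1,\frac12,\frac14,\dots$

Call a dyadic cube $I\subset K$ of side $\ell$ *flat* if $\sup_I|\nu|\le A\ell^k$. We take $A\ge L$, so that $K$ is flat. The flat cubes of side $\ell$ have total volume at most $\omega_\nu(A\ell^k)$. Call $I$ a *stopping cube* if it is not flat but all its ancestors are.

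Let $I=x_I+\ell[0,1]^d$ be a stopping cube, and set $\tilde u(y)=\ell^{-s}u(x_I+\ell y)$ on $[0,1]^d$. The constants in the next two steps do not depend on $A$.

*Step 1: $\tilde u$ is close to a polynomial.* Use the decomposition $u=\sum_j\Pi_ju$ of Lemma A.3. That lemma and Bernstein's inequality for band-limited functions give
$$\|\partial^i\Pi_ju\|_\infty\le C_i2^{j(|i|-s)}.$$
The sum over $2^{-j}<\ell$ has derivatives of order $|i|\le D$ bounded by $C\ell^{s-|i|}$, since $D<s$. The sum over $2^{-j}\ge\ell$ has derivatives of order $D+2$ bounded by $C\ell^{s-D-2}$, since $D+2>s$. Expanding the latter sum by Taylor's formula, we get
$$\tilde u=T+R,\qquad\deg T\le D+1,\qquad\max_{|i|\le D}|\partial^iR|\le C\ \text{ on }[0,1]^d .\tag{5.7}$$

*Step 2: at every point, some derivative of $\tilde u$ is large.* Taylor's formula for $\nu$ at any $x\in I$ gives
$$A\ell^k<\sup_I|\nu|\le C\max_{|i|\le D-\beta}\ell^{|i|}|\partial^i\nu(x)|+C\ell^k .$$
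For large $A$, the maximum is therefore at least $cA\ell^k$. Since $\nu=P(\partial)u$ and $\ell\le1$, it follows that
$$\max_{|i|\le D}|\partial^i\tilde u(y)|\ge cA\qquad\text{for all }y\in[0,1]^d .\tag{5.8}$$

*Step 3: sublevel sets in a stopping cube.* Fix a finite set of unit vectors $e$ such that, for each $j\le D$, the operators $\partial_e^j$ span all derivatives of order $j$. By (5.7), $|\partial_e^jR|\le C_1$ for these $e$ and $j$. By (5.8), we can fix $A$ so large that the sets
$$\Omega_{e,j}=\{y\in[0,1]^d:|\partial_e^jT(y)|\ge C_1+2\},\qquad0\le j\le D,$$
cover $[0,1]^d$.

On $\Omega_{e,j}$ we have $|\partial_e^j\tilde u|\ge2$. Since $T$ is a polynomial of bounded degree, each line parallel to $e$ meets $\Omega_{e,j}$ in a bounded number of intervals. Let $0<t'\le1$. The sets with $j=0$ do not meet $\{|\tilde u|\le t'\}$. For the others we apply Lemma A.5 on each interval and integrate over the lines. This gives $|\{|\tilde u|\le t'\}|\le C(t')^{1/D}$. Scaling back,
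$$|\{x\in I:|u(x)|\le t\}|\le C|I|\,(t/\ell^s)^{1/D}\qquad\text{if }t\le\ell^s .\tag{5.9}$$

*Step 4: summation.* Let $\ell_0$ be the smallest dyadic number with $\ell_0^s\ge t$. The cube $K$ is covered by the flat cubes of side $\ell_0$ and the stopping cubes of side at least $\ell_0$. Each stopping cube lies in a flat cube of twice its side, and $t/\ell_0^s>2^{-s}$. Summing (5.9) therefore gives (5.6).

#### 5.3.2 The exponents

Under the Margin assumption, (5.6) becomes
$$\omega_u(t)\le Ct^{1/D}\sum_{\ell^s\ge t}\ell^{\alpha k-s/D}.$$
This geometric sum gives
$$\omega_u(t)\le Ct^{\min(\alpha k/s,\,1/D)},\tag{5.10}$$
with an extra factor $\log(2/t)$ if the two exponents are equal. For $t>1$, (3.1) is trivial. Now take $k=\min(\gamma',m+1)$.

If $\alpha\gamma'\le1$, then $k=\gamma'$ and $\alpha k/s\le1/s<1/D$. This proves (a).

If $\alpha\gamma'>1$, then $m\le1/\alpha<k\le m+1$, so $D=m+\beta$. Then (5.10) gives (c), and it gives (b) when $\alpha k(m+\beta)>k+\beta$. For $\alpha=1/m$, this inequality reduces to $k>m$, which holds.

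If $\alpha\gamma'>1$ and $d=1$, a flat interval of length $\ell$ satisfies $\ell\le M(A\ell^k)^\alpha$. Since $\alpha k>1$, this forces $\ell\ge c$. So $K$ is covered by stopping intervals of length at least $c/2$, and (5.9) gives (b).

Finally, let $\eta=\eta_1\otimes\dots\otimes\eta_d$ with local factors. Set $u_0=\nu$, and let $u_i$ be the convolution of $u_{i-1}$ with $\eta_i$ in the $i$th coordinate. Each $u_i$ has $C^\gamma$ norm at most $L$. If $\eta_i\ne\delta_0$, apply the one-dimensional case of (5.6), with $k=\gamma$, on each line parallel to the $i$th axis. The right side of (5.6) is linear in $\omega_\nu$, so integrating over the lines gives the same inequality between $\omega_{u_i}$ and $\omega_{u_{i-1}}$. By (5.10), a positive exponent passes from $u_{i-1}$ to $u_i$, and hence to $u_d=u$. ∎

### 5.4 Proof of Theorem 4

#### 5.4.1 Bias and variance

In the notation of Lemma A.3, $\mathbb E\hat u_n=\sum_{\mathbf j\in\Lambda}\Pi_{\mathbf j}u$. We claim that
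$$\|\mathbb E\hat u_n-u\|_\infty\le Ct_n,\qquad\|\mathcal K_n\|_2\le C\sqrt n\,t_n,\qquad\|\mathcal K_n\|_\infty\le Cn\,t_n .\tag{5.11}$$

Under (N1), Lemma A.3 bounds the bias by $Ch^{\gamma+\beta}$. Moreover,
$$\|\mathcal K_n\|_2^2\le C\int_{|\xi|\le C/h}(1+|\xi|)^{2\beta_0-2\beta}d\xi\le Cnt_n^2 .$$
The support of $\mathcal F[\mathcal K_n]$ has volume at most $Ch^{-d}\le Cn$. The third bound follows by Fourier inversion and the Cauchy–Schwarz inequality.

Under (N2), write $l=|\mathbf j|_1$, $e_{\mathbf j}=|\mathbf j|_\infty-l/d\ge0$ and $\kappa_0=(\beta_0-\beta)/d+1/2$. Set
$$B_{\mathbf j}=2^{-\gamma e_{\mathbf j}-(\gamma+\beta)l/d},\qquad S_{\mathbf j}=n^{-1/2}2^{\kappa_0l}.$$
Then $\Lambda=\{\mathbf j:S_{\mathbf j}\le B_{\mathbf j}\}$. By Lemma A.3, the bias is at most $C\sum_{\mathbf j\notin\Lambda}B_{\mathbf j}$. For $\mathbf j\in\Lambda$, the corresponding term of $\mathcal F[\mathcal K_n]$ has $L^2$ norm at most $C\sqrt nS_{\mathbf j}$, and its support has volume at most $C2^l\le Cn$. So (5.11) follows from
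$$\sum_{\mathbf j}\min(B_{\mathbf j},S_{\mathbf j})\le Ct_n .\tag{5.12}$$

If $\kappa_0<0$, then $\sum S_{\mathbf j}\le Cn^{-1/2}$, which gives (5.12). If $\kappa_0>0$, put $x_l=2^lh^d$, so that
$$B_{\mathbf j}=t_n\,x_l^{-(\gamma+\beta)/d}\,2^{-\gamma e_{\mathbf j}},\qquad S_{\mathbf j}=t_n\,x_l^{\kappa_0}.$$
Bound the minimum by $B_{\mathbf j}$ when $x_l\ge1$. When $x_l<1$, bound it by $B_{\mathbf j}^\vartheta S_{\mathbf j}^{1-\vartheta}$ for a small fixed $\vartheta>0$. In both cases,
$$\min(B_{\mathbf j},S_{\mathbf j})\le t_n\min(x_l,1/x_l)^c\,2^{-ce_{\mathbf j}}.$$
Each coordinate of $\mathbf j$ is within $d\,e_{\mathbf j}$ of $l/d$. Hence $\sum_{|\mathbf j|_1=l}2^{-ce_{\mathbf j}}\le C$ uniformly in $l$, and summing over $l$ gives (5.12).

#### 5.4.2 The excess risk

The observed densities are bounded by $B$. By (5.11), the summands of $\hat u_n(x)$ have variance at most $Cnt_n^2$ and absolute value at most $Cnt_n$. Bernstein's inequality and the bias bound give
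$$\mathbb P\big(|\hat u_n(x)-u(x)|\ge yt_n\big)\le Ce^{-cy},\qquad y\ge0 .$$
We conclude as in [1]. A point $x$ can be misclassified only if $|\hat u_n(x)-u(x)|\ge|u(x)|$. Therefore
$$\mathbb E\,d_{f,g}(\hat G_n)\le C\int_K|u|e^{-c|u|/t_n}\le Ct_n\sum_{i\ge1}ie^{-c(i-1)}\omega_u(it_n)\le Ct_n^{1+a},$$
which is (3.2).

We may take $a=\alpha_\eta$ in each of the four cases. This is trivial in case (i), follows from Theorem 3 in cases (ii) and (iii), and is the Margin assumption in case (iv). Theorem 2 gives the matching lower bounds. ∎

### 5.5 Proofs of the corollaries and of Proposition 1

In the direct problem, the pair $(f*\eta,g*\eta)$ is observed without error. We can apply (3.2) to this pair, with both error laws equal to $\delta_0$. If $\|u\|_{C^s}\le C$ and $\omega_u(t)\le Ct^a$ uniformly over $\mathcal P(\alpha,M)$, we get
$$\mathcal R_n(\alpha,M)\le Cn^{-s(1+a)/(2s+d)}.\tag{5.13}$$

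*Corollary 1.* The non-local case follows from Theorem 1 by letting $\epsilon\to0$.

Let $\eta$ be local, of degree $\beta$, and let $\gamma\ge\beta+m+1$. Then $k=m+1$, and Theorem 3 provides an exponent $a>0$ that does not depend on $\gamma,B,L,M$. If $\eta=\delta_0$, take $a=\alpha$. Apply (5.13) with $s=\gamma$. The resulting exponent tends to $(1+a)/2$ as $\gamma\to\infty$. ∎

*Proposition 1.* We claim that there are $D\ge1$ and $c>0$ such that
$$\max_{|i|\le D}|\partial^iu(x)|\ge c$$
for all $x\in K$ and all pairs in $\mathcal P(\alpha,M)$.

Otherwise, there are differences $\nu_q$ of such pairs and points $x_q\in K$ with $\max_{|i|\le q}|\partial^i(\nu_q*\eta)(x_q)|\le1/q$. Along a subsequence, $x_q\to x$ and $\nu_q\to\nu$ locally uniformly. The limit $\nu$ is bounded and integrable. It is not zero, since the Margin assumption gives $\sup_K|\nu_q|\ge M^{-1/\alpha}$. But $\nu*\eta$ is analytic and all its derivatives vanish at $x$, so $\nu*\eta=0$. This is impossible because $\mathcal F[\eta]$ has no zero, and the claim follows.

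The derivatives of $u$ of each order are uniformly bounded. So $K$ is covered by a bounded number of cubes, on each of which some directional derivative of order at most $D$ is bounded away from zero. Lemma A.5 gives $\omega_u(t)\le Ct^{1/D}$. Apply (5.13) with $a=1/D$ and $s$ large. ∎

*Corollary 2.* Apply Theorem 4 with $\eta=\delta_0$ and with $\eta=\zeta$. For the comparison, note that $\gamma+\beta<2\gamma$ if and only if $\gamma>\beta$, and that $(\gamma+\beta)(\beta+2)<2\gamma(\beta+1)$ if and only if $\gamma>\beta+2$. The same equivalences hold with the inequalities reversed. ∎

## Appendix

**Lemma A.1.** *The law $\eta$ has an inverse of finite order under the Noise assumption. The same is true if $\eta$ is a product of densities $\eta_i$ such that each $1/\mathcal F[\eta_i]$ is finite everywhere, is differentiable outside a compact set, and grows at most polynomially together with its derivative. This includes the noise assumption of [9].*

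*Proof.* Under the Noise assumption, $(1+|\xi|^2)^{-q}/\mathcal F[\eta](\xi)$ lies in the Sobolev space $H^d$ for a large integer $q$. It is therefore the Fourier transform of a real integrable function $\kappa$, and $(1-\Delta)^q(\kappa*\eta)=\delta_0$.

In the second case it suffices to treat one factor. Split $(1+\xi^2)^{-q}/\mathcal F[\eta_i](\xi)$ with a smooth cutoff. The compactly supported part is the transform of an integrable function by Wiener's lemma. The other part lies in $H^1$ for large $q$. ∎

**Lemma A.2.** *Let the Noise assumption hold, and let $\rho>0$. There is a smooth function $\psi$ with $\int\psi=0$, supported in the ball of radius $\rho$ and equal to $1$ near the origin, with the following property. For $0<h\le1$, the function $w$ defined by $w*\eta=h^\beta\psi(\cdot/h)$ satisfies*
$$|\partial^iw(x)|\le C_ih^{-|i|}(1+|x|/h)^{-2d-2},\qquad|w*\zeta(x)|\le Ch^{\beta_0}(1+|x|/h)^{-2d-2}.$$

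*Proof.* Take an integer $q\ge\beta+\beta_0+2d+2$. Let $\varphi\in C_c^\infty(\mathbb R)$ have small support and equal $s^q/q!$ near $0$. Put $\psi(x)=\prod_i\varphi^{(q)}(x_i)$. Then $\mathcal F[\psi]$ is a Schwartz function that vanishes to order at least $q$ at the origin.

Under (N1), let $a=1/\mathcal F[\eta]$ with $s=\beta$, or $a=\mathcal F[\zeta]/\mathcal F[\eta]$ with $s=\beta-\beta_0$. In both cases,
$$\big|\partial_\xi^j\big[h^sa(\xi/h)\big]\big|\le C_j(h+|\xi|)^{s-|j|}.$$
Hence, for each multi-index $i$, the function $\xi^ih^sa(\xi/h)\mathcal F[\psi](\xi)$ and its derivatives up to order $2d+2$ are bounded in $L^1$, uniformly in $h$. Its inverse Fourier transform is thus at most $C_i(1+|x|)^{-2d-2}$ in absolute value. Rescaling gives both bounds. Under (N2), apply the same argument in each coordinate. ∎

Let $\Pi_{\mathbf j}$ be the convolution operator with Fourier multiplier $\phi_{\mathbf j}$, and let $\Pi_j=\sum_{|\mathbf j|_\infty=j}\Pi_{\mathbf j}$.

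**Lemma A.3.** *Let $\|\nu\|_{C^\gamma}\le L$ and $u=\nu*\eta$. Then $u=\sum_j\Pi_ju$ uniformly, and:*

- *for every law $\eta$, $\ \|\Pi_ju\|_\infty\le C2^{-j\gamma}$;*
- *if $\eta$ is regular of order $\beta$, $\ \|\Pi_ju\|_\infty\le C2^{-j(\gamma+\beta)}$;*
- *under (N2), $\ \|\Pi_{\mathbf j}u\|_\infty\le C2^{-\gamma|\mathbf j|_\infty-\beta|\mathbf j|_1/d}$.*

*Proof.* Let $\Phi=\phi^{\otimes d}$. The partial sums of $\sum\Pi_j$ have multipliers $\Phi(2^{-j}\xi)$ and form an approximate identity. This gives the convergence.

Suppose that $\eta$ is regular and $j\ge1$. The functions
$$2^{j\beta}\big(\Phi(\xi)-\Phi(2\xi)\big)\mathcal F[\eta](2^j\xi)$$
are supported in a fixed compact set that avoids the origin, and their derivatives are bounded uniformly in $j$. Their inverse transforms $\Theta_j$ are therefore bounded in the Schwartz space, and all their moments vanish. We have
$$\Pi_ju(x)=2^{-j\beta}\int\Theta_j(y)\,\nu(x-2^{-j}y)\,dy .$$
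Subtracting the Taylor polynomial of $\nu$ at $x$ gives the second bound. The case $j=0$ is immediate.

The first bound is the second one for the law $\delta_0$, applied to $u$, since $\|u\|_{C^\gamma}\le L$. For the third, use the same representation in each coordinate, and apply Taylor's formula in a coordinate where $j_i$ is largest. ∎

The next lemma is a form of Assouad's argument; see [12, Chapter 2].

**Lemma A.4.** *Let $\nu_0,w_1,\dots,w_J$ have integral zero, and put $\nu_\sigma=\nu_0+\sum\sigma_jw_j$ for $\sigma\in\{-1,1\}^J$. Suppose that $|\nu_\sigma|\le g_*/2$ for all $\sigma$, and that for all $j$*
$$\int\frac{(w_j*\zeta)^2}{g_**\zeta}\le\frac1n .$$
*This last condition holds in particular if $\int w_j^2/g_*\le1/n$. Suppose also that there are $t>0$ and disjoint sets $E_j\subset K$ such that $\sigma_j\,\nu_\sigma*\eta\ge t$ on $E_j$ for all $\sigma$. Then, for the pairs $(f,g)=(g_*+\nu_\sigma,g_*)$, every classifier satisfies*
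$$\max_\sigma\mathbb E\,d_{f,g}(\hat G)\ge\tfrac14e^{-8}\,t\sum_j|E_j| .$$

*Proof.* The sufficient condition follows from the Cauchy–Schwarz inequality.

If $\sigma$ and $\sigma'$ differ in one coordinate, the $\chi^2$ divergence between the laws of one observation from the first sample is at most $8/n$. The second sample has the same law under both. So the Kullback–Leibler divergence between the laws of the data is at most $8$. By the Bretagnolle–Huber inequality, the two error probabilities of any test between them sum to at least $e^{-8}/2$.

On average over $\sigma$, each point of $E_j$ is therefore misclassified with probability at least $e^{-8}/4$, at a cost of at least $t$. Integrating over the sets $E_j$ completes the proof. ∎

**Lemma A.5** (see [2, Section 2]). *Let $j\ge1$, and let $v$ be of class $C^j$ on an interval $I$, with $|v^{(j)}|\ge1$. Then*
$$|\{s\in I:|v(s)|\le t\}|\le C_jt^{1/j}\qquad\text{for all }t>0,$$
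*where $C_j$ depends only on $j$.*
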